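\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Case}[1]{\bigskip\noindent\textit{Case #1.} }
\newcommand{\Step}[1]{\medskip\noindent Step #1. }

\title{A short solution of Noether's problem for $p$-groups\\
with a cyclic subgroup of index $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a field $K$ and a finite group $G$, let $K(G)$ be the field of invariants
of the regular representation of $G$ over $K$. Kang proved that $K(G)$ is
rational over $K$ when $G$ is non-abelian of order $p^n$, has a cyclic subgroup
of index $p^2$, and $K$ has characteristic $p$ or contains a primitive
$p^{n-2}$-th root of unity. We give a short proof which uses neither the
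classification of these groups nor any earlier solution of Noether's problem for
non-abelian groups. Its main step shows that $K(G)$ is rational for every
abelian-by-cyclic $p$-group of exponent $e$, provided that $K$ contains a
primitive $e$-th root of unity.
\end{abstract}

\section{Introduction}

Let $K$ be a field. A finite group $G$ permutes a set of variables $x(g)$,
$g\in G$, by the rule $h\cdot x(g)=x(hg)$, and we write
$K(G)=K(x(g):g\in G)^G$. Noether's problem is to decide when $K(G)$ is rational,
that is, purely transcendental, over $K$. For its history and for the abelian
case, see \cite{Sw,Le}.

The following results on non-abelian groups form the background of this article.

\begin{theorem}[Kang \cite{Ka1}]\label{t:meta}
If $G$ is a metacyclic $p$-group of exponent $e$ and $\zeta_e\in K$, then $K(G)$
is rational over $K$.
\end{theorem}

\begin{theorem}[Kang \cite{Ka2}, after Haeuslein \cite{Hae} and Hajja \cite{Haj}]
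\label{t:ufd}
Let $G$ have exponent $e$ and an abelian normal subgroup with cyclic quotient of
order $q$. If $\Z[\zeta_q]$ has unique factorization and $\zeta_e\in K$, then
$K(G)$ is rational over $K$.
\end{theorem}

\begin{theorem}[Hu and Kang \cite{HuK}]\label{t:huk}
If $G$ is non-abelian of order $p^n$ and exponent $p^{n-1}$, and
$\zeta_{p^{n-2}}\in K$, then $K(G)$ is rational over $K$.
\end{theorem}

Our purpose is to give a simpler proof of the next theorem.

\begin{theorem}[Kang {\cite[Theorem 1.8]{Ka3}}]\label{t:main}
Let $G$ be a non-abelian group of order $p^n$, $n\ge3$, with a cyclic subgroup of
index $p^2$. If $\ch K=p$, or if $\ch K\ne p$ and $\zeta_{p^{n-2}}\in K$, then
$K(G)$ is rational over $K$.
\end{theorem}

The proof in \cite{Ka3} goes through the 37 types of groups in Ninomiya's
classification \cite{Ni}. Some are treated by computation. The others are referred
to Theorems \ref{t:meta}--\ref{t:huk} or to the solutions of Noether's problem for
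the groups of orders $p^4$ and $32$. For $p=2$, Kang, Michailov and Zhou
\cite[Section 4]{KMZ} later found a short argument, which, as they remark, does
not apply to odd $p$. It rests on the analysis in \cite{HKY,Ya} of monomial
actions in three variables, according to the 73 conjugacy classes of finite
subgroups of $GL_3(\Z)$.

We use none of these results. The two theorems we quote are the standard
consequence of Hilbert's Theorem 90 for affine actions (Theorem \ref{t:90}) and
the textbook fact that most $p$-groups have a normal subgroup $C_p\times C_p$
(Theorem \ref{t:roq}). The classification is replaced by a brief study of this
subgroup, and the bulk of the groups is covered at once by the following theorem.

\begin{theorem}\label{t:abc}
Let $G$ be a $p$-group of exponent $e$ having an abelian normal subgroup with
cyclic quotient. If $\zeta_e\in K$, then $K(G)$ is rational over $K$.
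\end{theorem}

Theorem \ref{t:abc} contains Theorem \ref{t:meta} and, for $p$-groups, removes
the factorization hypothesis from Theorem \ref{t:ufd}. Michailov \cite{Mi} proved
it for odd $p$ and $|G|\le p^6$, and for certain groups with an abelian subgroup
of index $p$, and left the general case open; see also \cite{KZ}. To our knowledge
the general statement is new. The method, which is to break the lattice of
invariant monomials into modules over cyclotomic rings, goes back to
\cite{EM,Le,Hae,Haj,Ka2}, and a form of it appears in
\cite[Section 4, Case 5]{Ka3} and in \cite{Mi}. The point here is that this
lattice need not be computed. Its index is a power of $p$, and the only prime of
$\Z[\zeta_{p^k}]$ above $p$ is principal.

Section 2 collects the general tools. Section 3 shows that the groups not covered
by Theorem \ref{t:abc} are modular groups, $2$-groups of one special shape, or the
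quaternion group of order $8$. Theorem \ref{t:abc} and the case $p\ge3$ of Theorem
\ref{t:main} are proved in Section 4, and the case $p=2$ in Section 5.

\medskip\noindent\textbf{Standing Notations.}
The letter $p$ denotes a prime and $G$ a finite group. We write $C_m$ for the
cyclic group of order $m$ and $\zeta_m$ for a primitive $m$-th root of unity; the
condition $\zeta_m\in K$ includes that $m\ne0$ in $K$. A group is
\emph{abelian-by-cyclic} if it has an abelian normal subgroup with cyclic
quotient. The Frattini subgroup of $G$ is $\Phi(G)$. We put
$V^*=\bigoplus_{g\in G}K\cdot x(g)$. If $M$ is a free abelian group of finite
rank, $K(M)$ is the field of fractions of its group algebra, whose basis is
written $x^m$, $m\in M$.

\section{Preliminaries}

\begin{theorem}[{\cite[Theorem 1]{HK}, \cite[Theorem 3.1]{AHK}}]\label{t:90}
Let $G$ act on a rational function field $L(x_1,\dots,x_m)$ so that both $L$ and
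$L+Lx_1+\dots+Lx_m$ are stable. If $G$ acts faithfully on $L$, or if $m=1$, then
$L(x_1,\dots,x_m)^G$ is rational over $L^G$.
\end{theorem}

\begin{corollary}\label{c:red}
{\rm(1) (Kuniyoshi \cite{Ku})} If $\ch K=p$ and $G$ is a $p$-group, then $K(G)$ is
rational over $K$.

{\rm(2)} Let $x_0,\dots,x_m$ be a basis of a faithful $G$-subspace of $V^*$, and
let $L=K(x_1/x_0,\dots,x_m/x_0)$. Then $K(G)$ is rational over $L^G$.
\end{corollary}

\begin{proof}
(1) The action on $V^*$ is triangular in a suitable basis. Adjoin the basis vectors
one at a time and use Theorem \ref{t:90}.

(2) Apply Theorem \ref{t:90} to both steps of
$L\subset L(x_0)\subset K(x(g):g\in G)$.
\end{proof}

\begin{theorem}[Fischer, see {\cite[Theorem 6.1]{Sw}}]\label{t:fis}
If a finite group acts on $K(x_1,\dots,x_m)$ by diagonal matrices over $K$, its
fixed field is $K(M)$, where $M\subset\Z^m$ consists of the exponents of the
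invariant Laurent monomials. In particular, if $\zeta_q\in K$, every linear action
of $C_q$ has a rational fixed field.
\end{theorem}

\begin{proof}
An invariant rational function is a quotient of invariant polynomials, and these
are linear combinations of invariant monomials. A linear action of $C_q$ can be
diagonalized when $\zeta_q\in K$.
\end{proof}

As in \cite{HuK,Ka3}, we obtain subspaces of $V^*$ by induction. Let $A$ be an
abelian normal subgroup of $G$ whose exponent $e$ satisfies $\zeta_e\in K$. For a
character $\chi:A\to K^\times$, the vector
\[
x_\chi=\sum_{a\in A}\chi(a)^{-1}x(a)
\]
satisfies $a\cdot x_\chi=\chi(a)x_\chi$. Its translates by a set of representatives
of $G/A$ are eigenvectors of $A$ and form a basis of a $G$-subspace $W_\chi$. We
have $V^*=\bigoplus_\chi W_\chi$. Every element outside $A$ moves the line
$Kx_\chi$, so $W_\chi$ is faithful for $G$ as soon as it is faithful for $A$.

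\section{The structure of the groups}

\begin{theorem}[Roquette \cite{Ro}, see {\cite[Theorem 5.4.10]{Go}}]\label{t:roq}
A non-cyclic $p$-group with no normal subgroup isomorphic to $C_p\times C_p$ is
either the quaternion group $Q_8$, or a dihedral, semidihedral or generalized
quaternion $2$-group of order at least $16$.
\end{theorem}

\begin{lemma}\label{l:str}
A group $G$ as in Theorem \ref{t:main} is of at least one of the following types.
\begin{enumerate}
\item[\rm(I)] $G$ is abelian-by-cyclic and has exponent $p^{n-2}$.
\item[\rm(II)] $G=\langle\sigma,\tau\rangle$, where $\sigma$ has order $p^{n-1}$,
$\tau$ has order $p$, and $\sigma^{-1}\tau\sigma=\tau\kappa$ for some
$\kappa\in\langle\sigma^p\rangle$ of order $p$.
\item[\rm(III)] $p=2$, and $G$ has an abelian normal subgroup $A$ with
$G/A=\langle\sigma A,\lambda A\rangle\simeq C_2\times C_2$, where
$N=\langle\sigma^2\rangle$ is normal in $G$ and is not centralized by $\lambda$.
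Moreover, either
\begin{enumerate}
\item[\rm(a)] $A=N$, or
\item[\rm(b)] $A=N\times\langle\tau\rangle$, where $\tau$ is an involution
commuting with $\lambda$, and $\sigma^{-1}\tau\sigma=\tau\kappa$ with $\kappa$ the
involution of $N$.
\end{enumerate}
\item[\rm(IV)] $G\simeq Q_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G$ is not of type (I). Choose $\sigma\in G$ of largest order, which
is $p^{n-2}$ or $p^{n-1}$, and put $N=\langle\sigma^p\rangle$. In the groups of
order at least $16$ listed in Theorem \ref{t:roq}, we have
$G/N\simeq C_2\times C_2$ and $|N|\ge4$, and any $\lambda\notin\langle\sigma\rangle$
inverts $N$. These groups are of type (III)(a). So we may assume that $G$ has a
normal subgroup $E\simeq C_p\times C_p$.

\Step1 The subgroup $H=E\langle\sigma\rangle$ is larger than
$\langle\sigma\rangle$. If $\sigma$ has order $p^{n-1}$, then $H=G$. If $\sigma$
has order $p^{n-2}$, then $G$ is not abelian-by-cyclic; hence $H\ne G$, and $H$ is
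a non-abelian subgroup of index $p$. In both cases $H$ is non-abelian and
$Z=E\cap\langle\sigma\rangle$ has order $p$. Since $\sigma\notin E$, we have
$Z\subset N$. Take $\tau\in E\setminus Z$. As $\sigma$ acts trivially on $Z$ and on
$E/Z$ but not on $E$, we get $\sigma^{-1}\tau\sigma=\tau\kappa$ with
$Z=\langle\kappa\rangle$. If $H=G$, this is type (II).

\Step2 Now let $[G:H]=p$, so that $G$ is not abelian-by-cyclic. The subgroup $N$
commutes with $\tau$ and has index $p^2$ in $H$, so it is the center of $H$. Hence
$N$ is normal in $G$, and $Z$ is central. The centralizer $D$ of $E$ has index $p$
in $G$, because $\sigma\notin D$ and $p^2\nmid|GL_2(\mathbb F_p)|$. Therefore
\[
A=D\cap H=N\times\langle\tau\rangle
\]
is normal, and $G/A\simeq C_p\times C_p$ is generated by $\sigma$ and any
$\lambda\in D\setminus A$. The element $\lambda$ does not centralize $N$, since
otherwise $D$ would be abelian. For $p=2$ this is type (III)(b).

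\Step3 It remains to exclude the situation of Step 2 for odd $p$. In that case an
automorphism of order dividing $p$ of a cyclic $p$-group $\langle g\rangle$ has the
form $g\mapsto gg'$ with $g'^p=1$. In particular it fixes $g^p$.

We have $N\subset\Phi(G)\subset A$. If $\Phi(G)=N$, then $\langle\sigma\rangle$ is
normal and contains $\lambda^p$, so $\lambda$ centralizes $\sigma^p$, which is
false. Thus $\Phi(G)=A$ and $G=\langle\sigma,\lambda\rangle$.

Since $G$ acts on $N$ through $G/H$, it acts trivially on $N/Z$. It also acts
trivially on $E/Z$, and hence on $A/Z$. So all conjugates of the commutator
$d=[\sigma,\lambda]\in A$ lie in $dZ$. It follows that $\langle d,Z\rangle$ is
normal with abelian quotient, and that the centralizer of $d$, having index at most
$p$, contains some $h\notin A$. Then $B=\langle h,d,Z\rangle$ is abelian and normal.
As $h\notin\Phi(G)$, it is one of a pair of generators of $G$. Hence $G/B$ is
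cyclic, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:main} when $p\ge3$}

By Corollary \ref{c:red}(1) we assume from now on that $\ch K\ne p$. For odd $p$
only the types (I) and (II) occur. The arguments of this section hold for every
prime $p$, including $2$.

For a power $q$ of $p$, put $\Lambda_q=\Z[T]/(T^q-1)$.

\begin{lemma}\label{l:lin}
Let $P$ be a free $\Lambda_q$-module of finite rank, $M\subset P$ a submodule whose
index is a power of $p$, and $c:P\to K^\times$ a homomorphism trivial on $(T-1)P$.
Define a $K$-automorphism $\sigma$ of $K(M)$ by
\[
\sigma(x^m)=c(m)\,x^{Tm}.
\]
Then $K(M)$ is generated over $K$ by algebraically independent elements on which
$\sigma$ acts linearly.
\end{lemma}

\begin{proof}
We use induction on $q$. If $q=1$, take the monomials given by a basis of $M$. For
$q>1$ put
\[
S=T^{q/p},\qquad \rho=\sigma^{q/p},\qquad P_0=(S-1)P,\qquad M_0=M\cap P_0 .
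\]
Then $P_0$ is free, say of rank $r$, over
\[
R=\Z[T]/(1+S+\dots+S^{p-1})\simeq\Z[\zeta_q],
\]
and $P/P_0$ is free over $\Lambda_{q/p}$. The inclusions $M_0\subset P_0$ and
$M/M_0\subset P/P_0$ have $p$-power index, and $c$ is trivial on $P_0$.

\Step1 \emph{The $R$-module $M_0$ is free.} Its image under the first projection
of $P_0=R^r$ is an ideal containing a power of $p$. Such an ideal is a power of
$(1-\zeta_q)$, the only prime above $p$, so it is free of rank one and splits off
from $M_0$. The kernel has $p$-power index in $R^{r-1}$, and we repeat the
argument. Let $m_1,\dots,m_r$ be an $R$-basis of $M_0$.

\Step2 \emph{The action on $L=K(M_0)$ is linear in suitable generators.} The
monomial $u_j=x^{m_j}$ satisfies $u_j\,\rho(u_j)\cdots\rho^{p-1}(u_j)=1$. We make
the substitution from Hilbert's Theorem 90 that is used in \cite{HuK,Ka3}:
\[
y_j=\Bigl(\,\sum_{i=0}^{p-1}\ \prod_{k=0}^{i-1}\rho^k(u_j)\Bigr)^{-1}.
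\]
The sum is non-zero because its terms are distinct monomials. These terms are
permuted cyclically by $f\mapsto u_j\rho(f)$, and so
\begin{equation}\label{e:y}
\rho(y_j)=u_jy_j,\qquad y_j+\rho(y_j)+\dots+\rho^{p-1}(y_j)=1 .
\end{equation}
By the first equation, the elements $\sigma^i(y_j-1/p)$ generate $L$. By the
second, their $K$-span is already spanned by those with $0\le i<q-q/p$. There are
$r(q-q/p)$ of these, which is the transcendence degree of $L$. Hence they are
algebraically independent, and $\sigma$ acts on them linearly.

\Step3 \emph{The map $m\mapsto x^m$ on $M_0$ extends to a homomorphism
$\varphi:M\to L^\times$ with $\varphi(Tm)=\sigma(\varphi(m))$.} Since $\sigma^q=1$
on $L$, the group $L^\times$ is a $\Lambda_q$-module with $T$ acting as $\sigma$.
Let $f_1,\dots,f_r$ be the standard basis of $\Lambda_q^r$. By \eqref{e:y}, our map
is the composite of the $\Lambda_q$-linear maps
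\[
M_0\xrightarrow{\ \alpha\ }\Lambda_q^r\longrightarrow L^\times,\qquad
\alpha(m_j)=(S-1)f_j,\qquad f_j\mapsto y_j .
\]
So it suffices to extend $\alpha$ to $M$. The $\Lambda_q$-linear maps from any
module to $\Lambda_q$ are exactly the maps
$m\mapsto\sum_{i=0}^{q-1}\ell(T^{-i}m)T^i$, where $\ell$ is an additive map to
$\Z$. Every additive map $M_0\to\Z$ extends to $M$, because $M/M_0$ is
torsion-free. Thus $\alpha$ extends.

\Step4 The element $z^{\bar m}=x^m/\varphi(m)$ depends only on the class $\bar m$
of $m$ in $M/M_0$. It is multiplicative in $\bar m$, and
\[
\sigma(z^{\bar m})=c(\bar m)\,z^{T\bar m}.
\]
As $\bar m$ runs over a $\Z$-basis of $M/M_0$, these elements generate $K(M)$ over
$L$. Comparing transcendence degrees, we see that they are algebraically
independent over $L$. Over $K$ they therefore generate a copy of $K(M/M_0)$, to
which the induction hypothesis applies. The generators it provides, together with
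those of Step 2, have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abc}]
Let $A$ be an abelian normal subgroup such that $G/A=\langle\sigma A\rangle$ has
order $q$. For each character $\chi$ of $A$ there is $c_\chi\in K^\times$ with
$c_\chi^q=\chi(\sigma^q)$, because $\zeta_e\in K$ allows us to extend characters
from $\langle\sigma^q\rangle$ to $\langle\sigma\rangle$. The vectors
\[
x_{\chi,i}=c_\chi^{-i}\,\sigma^i x_\chi\qquad(i\in\Z/q\Z)
\]
form a basis of $V^*$ on which $A$ acts diagonally, and
$\sigma x_{\chi,i}=c_\chi x_{\chi,i+1}$.

The exponents of the Laurent monomials in this basis form a free
$\Lambda_q$-module $P$, where $T$ shifts $i$ to $i+1$. We have
$\sigma(x^m)=c(m)x^{Tm}$ for a homomorphism $c$ with $c(Tm)=c(m)$. By Theorem
\ref{t:fis}, the fixed field of $A$ is $K(M)$, where $M$ is the kernel of the
natural map $P\to\operatorname{Hom}(A,K^\times)$. Thus $M$ has $p$-power index, and
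it is a submodule because $A$ is normal. By Lemma \ref{l:lin} and Theorem
\ref{t:fis}, $K(G)=K(M)^{\langle\sigma\rangle}$ is rational over $K$.
\end{proof}

We return to Theorem \ref{t:main}, and write $\zeta=\zeta_{p^{n-2}}\in K$.

\Case1 $G$ is of type (I). This case is contained in Theorem \ref{t:abc}.

\Case2 $G$ is of type (II). We shorten the computation of
\cite[Theorem 3.1]{HuK}.

The subgroup $A=\langle\sigma^p\rangle\times\langle\tau\rangle$ has index $p$.
Define $\chi(\sigma^p)=\zeta$, $\chi(\tau)=1$ and $x_i=\sigma^ix_\chi$. Then
$\sigma^px_i=\zeta x_i$ and $\tau x_i=\omega^ix_i$, where $\omega=\chi(\kappa)$ has
order $p$. So $W_\chi$ is faithful. The field $L$ of Corollary \ref{c:red}(2) has
transcendence degree $p-1$ and is generated by the $u_i=x_{i+1}/x_i$,
$i\in\Z/p\Z$. They satisfy
\[
\sigma(u_i)=u_{i+1},\qquad \tau(u_i)=\omega u_i,\qquad u_0u_1\cdots u_{p-1}=\zeta .
\]
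Put $y_i=u_i/(u_0+\dots+u_{p-1})-1/p$. The field $F=K(y_0,\dots,y_{p-1})$ is fixed
by $A$. It contains all $u_i/u_0$, and hence $u_0^p$. Thus $[L:F]\le p$ and
$F=L^A$. The $y_i$ have sum zero and are permuted cyclically by $\sigma$. So $G/A$
acts linearly on the algebraically independent generators $y_1,\dots,y_{p-1}$ of
$F$, and $L^G$ is rational by Theorem \ref{t:fis}.

\section{Proof of Theorem \ref{t:main} when $p=2$}

The types (I) and (II) were settled in Section 4. Two types remain.

\Case1 $G$ is of type (III).

\Step1 We pass to the invariants of $N$, using coordinates modelled on
\cite[Section 5, Case 5]{Ka3}. Since $N$ is normal and not central,
$4\le|N|\le2^{n-2}$. So $K$ contains a root of unity $\xi$ of order $|N|$, and
$\sqrt{-1}\in K$. Define a character of $A$ by $\chi(\sigma^2)=\xi$ and, in type
(b), $\chi(\tau)=1$. In the basis
\[
x_0=x_\chi,\qquad x_1=\sigma x_0,\qquad x_2=\lambda x_0,\qquad x_3=\lambda x_1
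\]
of $W_\chi$, the element $\sigma^2$ acts as
$\operatorname{diag}(\xi,\xi,\eta\xi,\eta\xi)$ for some $\eta\in\langle\xi\rangle$.
Here $\eta\ne1$, as $\lambda$ does not centralize $N$; let $2k$ be the order of
$\eta$. In type (b), $\tau$ acts as $\operatorname{diag}(1,-1,1,-1)$. Thus $W_\chi$
is faithful, and by Corollary \ref{c:red}(2) it suffices to treat $L=K(u,v,w)$,
where
\[
u=x_1/x_0,\qquad v=x_3/x_2=\lambda(u),\qquad w=x_2/x_0 .
\]

Consider $y=x_2x_3/(x_0x_1)=w^2v/u$. The element $\sigma$ interchanges the lines
$Kx_0$ and $Kx_1$, and $\sigma^2$ acts on them by $\xi$, so
$\sigma(x_0x_1)=\xi x_0x_1$. Likewise $\sigma(x_2x_3)=\eta\xi x_2x_3$. Hence
$\sigma(y)=\eta y$. Next, $\lambda^2\in A$ multiplies $x_0$ by some
$\beta\in K^\times$ and $x_1$ by $\pm\beta$. Hence $\lambda(y)=\gamma^2/y$, where
$\gamma\in K$ is a square root of $\pm\beta^2$. With $z=(y/\gamma)^k$ we obtain
\[
L^N=K(u,v,w^{2k})=K(u,v,z).
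\]
Every element of $A$ sends $u$ to $\pm u$. Since $\sigma\lambda\in\lambda\sigma A$
and $\lambda^2\in A$, there are signs $\delta,\varepsilon$ such that
\begin{equation}\label{e:act}
\begin{aligned}
\sigma&:\ u\mapsto\xi/u, & v&\mapsto\delta\xi/v, & z&\mapsto-z,\\
\lambda&:\ u\mapsto v, & v&\mapsto\varepsilon u, & z&\mapsto1/z.
\end{aligned}
\end{equation}
In particular $G/A$ acts faithfully on $K(z)$, with fixed field $K(s)$, where
$s=z^2+z^{-2}$.

\Step2 Suppose that $G$ is of type (a). Then $A$ fixes $u$, so
$\delta=\varepsilon=1$. This action is among those studied in \cite[5.4]{HKY}, but
it can be handled directly. Put
\[
a=\frac{uv+\xi}{u+v},\qquad b=\frac{uv-\xi}{u+v},\qquad c=\frac{u-v}{u+v}.
\]
Then $K(a,b,c)=K(u,v)$, since $a-b=2\xi/(u+v)$, and we have
$a^2-b^2=\xi(1-c^2)$. Moreover $\sigma$ sends $(a,b,c)$ to $(a,-b,-c)$, and
$\lambda$ sends it to $(a,b,-c)$. Therefore
\[
a,\qquad b'=b/(z+z^{-1}),\qquad c'=c/(z-z^{-1})
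\]
are invariant, and the relation becomes
\[
a^2-(s+2)\,b'^2=\xi-(s-2)\,\xi c'^2 .
\]
This equation is linear in $s$, and the coefficient $\xi c'^2-b'^2$ is non-zero
because $b'/c'$ is not constant. So $s$ lies in $F=K(a,b',c')$, and $L^N=F(z)$ has
degree at most $4$ over $F$. Hence $L^G=F$. This field has three generators and
transcendence degree three, so it is rational.

\Step3 Suppose that $G$ is of type (b). Then $\tau$ sends $(u,v,z)$ to
$(-u,-v,z)$, so
\[
L^A=K(z)(y_1,y_2),\qquad y_1=uv/\xi,\qquad y_2=u/v .
\]
Let $\Delta\subset PGL_2(K)$ be the group of the four transformations
$X\mapsto\pm X^{\pm1}$. By \eqref{e:act}, there are homomorphisms
$\theta_0,\theta_1,\theta_2:G/A\to\Delta$ with $g(z)=\theta_0(g)(z)$ and
$g(y_j)=\theta_j(g)(y_j)$, and $\theta_0$ is an isomorphism. We claim that for
$j=1,2$ some $f_j\in K(z)$ transforms in the same way as $y_j$, that is,
$g(f_j)=\theta_j(g)(f_j)$ for all $g$.

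If $\theta_j$ is not injective, its image has order at most $2$ and fixes one of
the constants $0,1,\sqrt{-1}$, which we take as $f_j$. If $\theta_j$ is injective,
it differs from $\theta_0$ by an automorphism of $\Delta$. Conjugation by
$\sqrt{-1}\,X$ interchanges $1/X$ and $-1/X$, and conjugation by $(1-X)/(1+X)$
interchanges $1/X$ and $-X$. These two automorphisms generate
$\operatorname{Aut}\Delta$. Hence $\theta_j=\phi\,\theta_0\,\phi^{-1}$ for some
$\phi\in PGL_2(K)$, and we take $f_j=\phi(z)$.

Now put $Y_j=1/(y_j-f_j)$. According as $\theta_j(g)$ is $\pm X$ or $\pm1/X$, we
find
\[
g(Y_j)=\pm Y_j\qquad\text{or}\qquad g(Y_j)=\mp(f_j+f_j^2Y_j).
\]
Theorem \ref{t:90}, applied to $G/A$ acting on $K(z)(Y_1,Y_2)$, shows that $L^G$ is
rational over $K(s)$, and so over $K$.

\Case2 $G=Q_8$. Here $K$ is any field with $\ch K\ne2$. The result goes back to
Gr\"obner \cite{Gr}; see also \cite[Theorem 2.7]{CHK}. We derive it from the
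familiar description of flags as orthonormal frames up to sign.

Let $G=\{\pm1,\pm i,\pm j,\pm ij\}$ act by left multiplication on the quaternion
algebra $\mathbb H=(-1,-1)_K$. As $\mathbb H$ is a quotient of $K[G]$, its dual is a
faithful subspace of $V^*$. The field $L$ of Corollary \ref{c:red}(2) is then the
function field of $\mathbb H^\times/\mathbb G_m$. Conjugation on pure quaternions
identifies this algebraic group with $SO_3$ over $K$, and sends $i$ and $j$ to
$\operatorname{diag}(1,-1,-1)$ and $\operatorname{diag}(-1,1,-1)$.

The third row of a matrix in $SO_3$ is the cross product of the first two. So $L$
is generated by the entries of the first two rows $(a_1,a_2,a_3)$ and
$(b_1,b_2,b_3)$, and $G$ acts by changing the signs of these rows independently.
The field
\[
F=K(a_2/a_1,\ a_3/a_1,\ b_2/b_1)
\]
is fixed by $G$. The relations $\sum a_\nu b_\nu=0$ and
$\sum a_\nu^2=\sum b_\nu^2=1$ show that it contains $b_3/b_1$, $a_1^2$ and $b_1^2$.
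Hence $[L:F]\le4$ and $L^G=F$. Since $L$ has transcendence degree three, $F$ is
rational. This completes the proof of Theorem \ref{t:main}. \qed

\end{document}
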